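\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{\partial}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\renewcommand{\setminus}{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A residue proof for non-degenerate solutions\\
of the universal Whitham hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki, Takebe and Teo described the non-degenerate solutions of the
genus zero universal Whitham hierarchy by period integrals on a space of
$(M+1)$-tuples of conformal maps. Their main theorem gives the
derivatives of all the periods along the flows. We obtain it from one
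contour integral with at most two poles, without expanding the
Hamiltonians in the Lax functions and without treating the marked points
separately. Their formulas for the potentials $\phi_a$ and the free
energy of these solutions then follow from one application of
Liouville's theorem. We also invert the period map locally on the set of
solutions, and show that for $M=2$ it need not be locally injective on
the whole space.
\end{abstract}

\section{Introduction}

Krichever's universal Whitham hierarchy \cite{Krichever94} contains the
dispersionless KP and Toda hierarchies as its genus zero cases with one
and two marked points. Its solutions can be specified by Riemann-Hilbert
problems for canonical transformations \cite{TT95,MAMM06}. In the Toda
case, Wiegmann and Zabrodin \cite{WZ00} found a solution whose times are
the harmonic moments of a plane domain. Zabrodin \cite{Zabrodin01} and
Teo \cite{Teo10} extended this to string equations with an arbitrary
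non-degenerate generating function.

Takasaki, Takebe and Teo \cite{TTT} treated $M+1$ marked points. They
define periods $t_{\alpha n},v_{\alpha n}$ and vector fields
$\rd_{\alpha n}$ on a space $\calZ$ of conformal maps. Their main
result, Theorem 4.1 of \cite{TTT}, says that the $\rd_{\alpha n}$ are
dual to the $t_{\alpha n}$, and that the derivatives of the
$v_{\alpha n}$ are Grunsky coefficients. The proof expands three kinds
of Hamiltonians in two kinds of Lax functions, differentiates these six
expansions, and inserts them into five families of integrals. The proof
in \cite{Teo10} for the Toda case rests on a similar table, and we know
of no later proof. Two further computations of several pages in
\cite{TTT} give the potentials $\phi_a$ and the free energy $F$.

The table can be avoided. The flows at all the marked points are Taylor
coefficients of one vector field, which depends on a point $x$ of the
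sphere and corresponds to the Cauchy kernel $dp/(x-p)$. Its action on the
generating function of the periods is
\[
  \frac{1}{2\pi i}\oint\frac{dp}{(x-p)(z_\beta(p)-w)} ,
\]
and the two residues of this integral give the whole theorem. For
$\phi_a$ and $F$ we write the $S$-function of a solution as
$\sum t_{\alpha n}\Omega_{\alpha n}$ minus a Cauchy integral. Liouville's
theorem shows that it is stationary when the conformal maps vary and the
times do not. Both formulas follow in a few lines.

The ingredients have earlier sources. The integration by parts in
Lemma~\ref{lem:var} is also the first step in \cite{Teo10,TTT}. A vector
field depending on a point was used, with the Green function in place of
the Cauchy kernel, by Marshakov, Wiegmann and Zabrodin \cite{MWZ} and by
Krichever, Marshakov and Zabrodin \cite{KMZ}. Cauchy transforms generate
the moments in \cite{KMZ,Teo10}. The formula
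$S=\sum t_{\alpha n}\Omega_{\alpha n}$ for algebraic orbits, the passage
from it to $F$ by a symmetry relation, and the idea of letting $S$ jump
on contours appear in \cite{Krichever94}. Gluing by Liouville's theorem
is standard for these Riemann-Hilbert problems \cite{TT95,MAMM06}. Our
contribution is to combine these devices so that the case-by-case
computations disappear. No result of these papers is assumed in the
proofs.

Sections 2 and 3 set up the notation and the periods. Section 4 proves
the main theorem on all of $\calZ$. Sections 5 and 6 treat $\phi_a$ and
$F$. Their defining series are handled formally in \cite{TTT}; we work at
solutions of the Riemann-Hilbert problem, where they converge. Section 7
is a supplement that the earlier proofs do not need. It makes precise,
and corrects, the statement in \cite{TTT} that the $t_{\alpha n}$ are
local coordinates.

\section{Building blocks of the hierarchy}

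Greek indices run over $0,\ldots,M$ and the indices $a,b$ over
$1,\ldots,M$. We abbreviate $A=(\alpha,n)$ and $B=(\beta,m)$, where
$n,m\ge0$ and the pair $(0,0)$ is excluded. We also put $[n]=\max(n,1)$.

\paragraph{Lax functions}
Fix counterclockwise simple closed curves $C_1,\ldots,C_M$ bounding disks
$D_1,\ldots,D_M$ with disjoint closures, and let
$D_0=\CP^1\setminus\bigcup_a\overline{D}_a$. Set
\[
  \Gamma_0=C_1+\cdots+C_M,\qquad \Gamma_a=-C_a .
\]
Then $\frac{1}{2\pi i}\oint_{\Gamma_\beta}$ is minus the sum of the
residues in $D_\beta$.

A point $\bsz$ of $\calZ$ is a tuple $(z_0(p),\ldots,z_M(p))$ such that
$1/z_\beta$ is holomorphic and univalent near $\overline{D}_\beta$ and
vanishes at a point $q_\beta\in D_\beta$. We require $q_0=\infty$ and
$z_0=p+O(p^{-1})$. The inverse function of $z_\beta$ is denoted by
$p_\beta$. A tangent vector $\rd$ to $\calZ$ has the form
$\rd z_\beta=\xi_\beta z_\beta'$, where $\xi_\beta$ is holomorphic near
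$\overline{D}_\beta$ and $\xi_0(\infty)=0$.

\paragraph{Hamiltonians}
For $n\ge1$, $\Omega_{0n}(p)$ is the polynomial part of $z_0^n$ and
$\Omega_{an}(p)$ is the principal part of $z_a^n$ at $q_a$. Further,
$\Omega_{a0}=-\log(p-q_a)$. With the convention $\Omega_{00}=0$, they
have the Faber generating function
\begin{equation}\label{faber}
  \sum_{n\ge0}\frac{u^{-n}}{[n]}\,\Omega_{\alpha n}(p)
  =-\log\frac{p-p_\alpha(u)}{(-u)^{\delta_{\alpha0}}}.
\end{equation}
Indeed, for $n\ge1$ and large $R$, Cauchy's formula gives
\[
  \Omega_{\alpha n}(p)=\frac{1}{2\pi i}\oint_{|u|=R}
  u^n\,\rd_u\log(p_\alpha(u)-p)\,du .
\]
So the two sides of \eqref{faber} have the same $u$-derivative, and they
agree at $u=\infty$. For $p$ in a compact set avoiding $q_\alpha$, the
series converges uniformly when $|u|$ is large.

\paragraph{Grunsky coefficients}
Let $\epsilon_{\alpha\beta}=-1$ if $\alpha>\beta$ or $\beta=0$, and
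$\epsilon_{\alpha\beta}=1$ otherwise. The four defining series in
\cite{TTT} can be written as one:
\begin{equation}\label{grunsky}
  \log\frac{p_\alpha(u)-p_\beta(w)}
  {\epsilon_{\alpha\beta}\,u^{\delta_{\alpha0}}w^{\delta_{\beta0}}
   (u^{-1}-w^{-1})^{\delta_{\alpha\beta}}}
  =-\sum_{n,m\ge0}b_{\alpha n\beta m}u^{-n}w^{-m}.
\end{equation}
The quotient is holomorphic and non-zero at $u=w=\infty$, and symmetric
under $(\alpha,u)\leftrightarrow(\beta,w)$. We choose the branches
symmetrically, with $b_{00\beta m}=0$. Then
\[
  G_{AB}=-[n][m]\,b_{\alpha n\beta m}
\]
is a symmetric matrix.

\section{Riemann-Hilbert problem and periods}

Let $H_a(z_0,z_a)$, $a=1,\ldots,M$, be holomorphic functions with
$H_{a,z_0z_a}\ne0$. We consider only those $\bsz$ for which
$(z_0,z_a)$ maps $C_a$ into the domain of $H_a$. Define functions of $p$
near $C_a$ by
\begin{equation}\label{string}
  h=H_a(z_0,z_a),\qquad \zeta_0=H_{a,z_0}(z_0,z_a),\qquad
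  \zeta_a=-H_{a,z_a}(z_0,z_a).
\end{equation}
The \emph{periods} of $\bsz$ are
\begin{equation}\label{periods}
\begin{aligned}
  {[m]}\,t_{\beta m}&=\frac{1}{2\pi i}\oint_{\Gamma_\beta}
     z_\beta^{-m}\zeta_\beta\,dz_\beta &&(m\ge0),\\
  v_{\beta m}&=\frac{1}{2\pi i}\oint_{\Gamma_\beta}
     z_\beta^{m}\zeta_\beta\,dz_\beta &&(m\ge1).
\end{aligned}
\end{equation}
Here and below $d$ refers to $p$. Since
$dh=\zeta_0\,dz_0-\zeta_a\,dz_a$ on $C_a$, we have
$t_{00}=-\sum_at_{a0}$.

Let $\calZ_H\subset\calZ$ be the set of points at which every
$\zeta_\beta$ extends holomorphically to $D_\beta\setminus\{q_\beta\}$.
At such a point the contours in \eqref{periods} can be shrunk around
$q_\beta$, so that near $q_\beta$
\begin{equation}\label{orlov}
  \zeta_\beta=\sum_{m\ge0}[m]\,t_{\beta m}z_\beta^{m-1}
  +\sum_{m\ge1}v_{\beta m}z_\beta^{-m-1}.
\end{equation}
In particular, $\sum_mt_{\beta m}w^m$ is entire. The points of $\calZ_H$
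are thus the solutions of the Riemann-Hilbert problem of \cite{TTT}, with
string equations \eqref{string} and times $t_A$.

To a tangent vector $\rd$ at any point of $\calZ$ we attach a one-form
near each $C_a$:
\begin{equation}\label{rho}
  \rho=H_{a,z_0z_a}\,(\rd z_a\,dz_0-\rd z_0\,dz_a).
\end{equation}
By the chain rule,
$\rho=\rd\zeta_\beta\,dz_\beta-\rd z_\beta\,d\zeta_\beta$ for both
$\beta=0$ and $\beta=a$.

\begin{lemma}\label{lem:var}
If $f$ is holomorphic near $z_\beta(\Gamma_\beta)$, then
\[
  \rd\oint_{\Gamma_\beta}f(z_\beta)\,\zeta_\beta\,dz_\beta
  =\oint_{\Gamma_\beta}f(z_\beta)\,\rho .
\]
\end{lemma}

\begin{proof}
For holomorphic $X(z_0,z_a)$ and $Y(z_0,z_a)$, integration by parts gives
\begin{equation}\label{stokes}
  \rd\oint_{C_a}(X\,dz_0+Y\,dz_a)
  =\oint_{C_a}(X_{z_a}-Y_{z_0})(\rd z_a\,dz_0-\rd z_0\,dz_a).
\end{equation}
Apply this to the form $f(z_\beta)\zeta_\beta\,dz_\beta$.
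\end{proof}

\section{Action of the vector fields $\rd_{\alpha n}$ on the periods}

\begin{theorem}[{\cite[Theorem 4.1]{TTT}}]\label{thm:main}
Let $\rd_{\alpha n}$, $(\alpha,n)\ne(0,0)$, be vector fields on $\calZ$
such that
\begin{equation}\label{field}
  \frac{\rd_{\alpha n}z_b}{z_b'}-\frac{\rd_{\alpha n}z_0}{z_0'}
  =\frac{\Omega_{\alpha n}'}{z_0'\,z_b'\,H_{b,z_0z_b}}
  \qquad\text{on } C_b,\quad b=1,\ldots,M .
\end{equation}
Then
\begin{align*}
  \rd_{\alpha n}t_{\beta m}&=\delta_{\alpha\beta}\delta_{nm}
    &&\text{for }(\beta,m)\ne(0,0),\\
  \rd_{\alpha n}v_{\beta m}&=-[n]\,m\,b_{\alpha n\beta m}
    &&\text{for }m\ge1 .
\end{align*}
\end{theorem}

\begin{remark}\label{rem:split}
These vector fields exist and are unique. A function $f$ holomorphic near
$\Gamma_0$ can be written as $\xi_b-\xi_0$ on each $C_b$, with
$\xi_\beta$ holomorphic near $\overline{D}_\beta$ and $\xi_0(\infty)=0$:
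take $\xi_\beta(p)=\frac{1}{2\pi i}\oint_{\Gamma_0}f(q)\,dq/(q-p)$ for
$p\in D_\beta$. The splitting is unique by Liouville's theorem.
\end{remark}

\begin{remark}
Our definition of $\calZ$ requires $z_0$ to have no zero. This is stated
in \cite{Teo10}, and is used tacitly in \cite{TTT} when contours are
moved towards $\infty$. It is necessary: a zero in $D_0$ would give
$\rd_{01}t_{01}=\frac{1}{2\pi i}\oint_{\Gamma_0}dp/z_0=1-p_0'(0)\ne1$.
Univalence enters the proof only through the fact that $z_\beta$ has a
single pole, which is simple.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Collect the periods and the vector fields into
\[
  W_\beta(w)=\frac{1}{2\pi i}\oint_{\Gamma_\beta}
    \frac{\zeta_\beta\,dz_\beta}{z_\beta-w},\qquad
  \nabla_\alpha(u)=\sum_{n\ge0}\frac{u^{-n}}{[n]}\,\rd_{\alpha n},
\]
where $\rd_{00}=0$ and $|u|$ is large. Equation \eqref{field} says that
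$\rd_{\alpha n}$ has $\rho=d\Omega_{\alpha n}$. By \eqref{faber},
$\nabla_\alpha(u)$ therefore has $\rho=dp/(p_\alpha(u)-p)$, and
Lemma~\ref{lem:var} gives
\[
  \nabla_\alpha(u)W_\beta(w)=\frac{1}{2\pi i}\oint_{\Gamma_\beta}
  \frac{dp}{(p_\alpha(u)-p)(z_\beta(p)-w)} .
\]
This form is regular at $q_\beta$. Its only possible poles in $D_\beta$
are $p_\alpha(u)$, which lies there when $\alpha=\beta$, and
$p_\beta(w)$.

For small $w$ the second pole is absent, and
$W_\beta=\sum_{m\ge1}mt_{\beta m}w^{m-1}$. Hence
\[
  \nabla_\alpha(u)\sum_{m\ge1}mt_{\beta m}w^{m-1}
  =\frac{\delta_{\alpha\beta}}{u-w}
  =\delta_{\alpha\beta}\sum_{n\ge1}u^{-n}w^{n-1}.
\]
For large $w\ne u$ the second pole is present, and $W_\beta$ expands in
powers of $w^{-1}$. Hence
\begin{align*}
  -\nabla_\alpha(u)\Bigl(\frac{t_{\beta0}}{w}
     +\sum_{m\ge1}\frac{v_{\beta m}}{w^{m+1}}\Bigr)
  &=\frac{\delta_{\alpha\beta}}{u-w}
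     +\rd_w\log\bigl(p_\alpha(u)-p_\beta(w)\bigr)\\
  &=\frac{\delta_{\beta0}-\delta_{\alpha\beta}}{w}
     +\sum_{n,m\ge0}m\,b_{\alpha n\beta m}u^{-n}w^{-m-1},
\end{align*}
where the last line is the $w$-derivative of the definition
\eqref{grunsky}. The coefficients of these two identities are the
assertions of the theorem.
\end{proof}

\section{The potentials $\phi_a$}

In this section and the next we work at a point of $\calZ_H$. Put
\[
  K(p)=\frac{1}{2\pi i}\oint_{\Gamma_0}\frac{h(q)\,dq}{q-p},\qquad
  K_A=\frac{1}{2\pi i}\oint_{\Gamma_0}h\,d\Omega_A ,
\]
so that $K_{a0}=-K(q_a)$. The functions $v_{a0}$ and $\phi_a$ of
\cite{TTT} are
\begin{equation}\label{phi}
  v_{a0}=\sum_BG_{a0,B}\,t_B-K_{a0},\qquad
  \phi_a=-v_{a0}+\sum_{b<a}t_{b0}\log(-1).
\end{equation}

By Cauchy's estimates, $G_{AB}$ (for fixed $A$), $v_B$ and
$\Omega_B(p)$ grow at most exponentially in $m$, locally uniformly in
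$\bsz$ and in $p\ne q_\beta$. Since $\sum_mt_{\beta m}w^m$ is entire, all
our series over $B$ converge. With the numbers $t_B$ held fixed, they
also converge uniformly for nearby $\bsz\in\calZ$. As in \cite{TTT},
$\rd_A$ acts on these series term by term. Proposition~\ref{prop:inverse}
will identify this with the partial derivative in $t_A$ along $\calZ_H$.

\begin{proposition}[{\cite[Proposition 5.1]{TTT}}]\label{prop:phi}
On $\calZ_H$ we have $\rd_Av_{a0}=G_{A,a0}$. Equivalently,
\[
  \rd_{\beta n}\phi_a=n\,b_{a0\beta n}\quad(n\ge1),\qquad
  \rd_{b0}\phi_a=b_{a0b0}+\log\epsilon_{ab}.
\]
\end{proposition}

The proof uses the function
\begin{equation}\label{S}
  \calS(p)=\sum_Bt_B\,\Omega_B(p)-K(p).
\end{equation}
Let $\calS_\beta$ be its restriction to $D_\beta\setminus\{q_\beta\}$. It
continues analytically across $\Gamma_\beta$, and it is multivalued only
through the logarithms $\Omega_{a0}$.

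\begin{lemma}\label{lem:S}
Let $\delta$ be either $\rd/\rd p$, or a tangent vector to $\calZ$ acting
with $p$ and the numbers $t_B$ held fixed. At a point of $\calZ_H$,
\[
  \delta\calS_\beta=\zeta_\beta\,\delta z_\beta .
\]
\end{lemma}

\begin{proof}
Let $Q=\delta\calS_\beta-\zeta_\beta\,\delta z_\beta$ on
$D_\beta\setminus\{q_\beta\}$. This function is single-valued. On $C_a$
the jump of the Cauchy integral gives $\calS_0-\calS_a=h$, while
\eqref{string} gives $\delta h=\zeta_0\,\delta z_0-\zeta_a\,\delta z_a$.
So $Q$ has no jump across $C_a$.

Put $T_\beta(w)=t_{\beta0}\log w+\sum_{m\ge1}t_{\beta m}w^m$. By the
definition of the Hamiltonians, $\calS_\beta-T_\beta(z_\beta)$ is
holomorphic near $q_\beta$, also for nearby $\bsz$. By \eqref{orlov},
$\zeta_\beta=T_\beta'(z_\beta)+O(z_\beta^{-2})$. Thus near $q_\beta$
\[
  Q=\delta\bigl(\calS_\beta-T_\beta(z_\beta)\bigr)
    +O(1)\,\delta(1/z_\beta),
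\]
which is bounded. For $\beta=0$ both $\calS_0-T_0(z_0)$ and $1/z_0$
vanish at $\infty$, so $Q$ does too. By Liouville's theorem, $Q=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phi}]
By Theorem~\ref{thm:main}, differentiating the explicit factors $t_B$ in
\eqref{phi} already gives the stated values. It remains to show that
$\phi_a$ is stationary when the $t_B$ are held fixed.

Put $p=p_a(w)$ in \eqref{faber} and compare with \eqref{grunsky}. The
constant term of $\Omega_B(p_a(w))$ at $w=\infty$ is $-G_{a0,B}$, plus
$\log(-1)$ if $B=(b,0)$ with $b<a$, for a suitable branch of
$\Omega_{b0}$. So $\phi_a$ is the constant term of $\calS_a(p_a(w))$,
also for nearby $\bsz$. With $w$ and the $t_B$ fixed,
Lemma~\ref{lem:S} gives
\[
  \delta\bigl[\calS_a(p_a(w))\bigr]
  =\delta\calS_a-\calS_a'\,\frac{\delta z_a}{z_a'}
  =\zeta_a\,\delta z_a-\zeta_a\,\delta z_a=0 .\qedhere
\]
\end{proof}

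\section{The free energy $F$}

As in \cite{TTT}, let $J_{a,1}$ and $J_{a,2}$ be holomorphic functions of
$(z_0,z_a)$ with $-\rd_{z_a}J_{a,1}=\rd_{z_0}J_{a,2}=H_aH_{a,z_0z_a}$,
and put
\[
  F=\frac12\sum_Bt_Bv_B
   +\frac{1}{8\pi i}\sum_{a=1}^M\oint_{C_a}
    (J_{a,1}\,dz_0+J_{a,2}\,dz_a).
\]

\begin{proposition}[{\cite[Proposition 6.1]{TTT}}]
On $\calZ_H$ we have $\rd_AF=v_A$ for all $A$.
\end{proposition}

\begin{proof}
We have proved $\rd_At_B=\delta_{AB}$ and $\rd_Av_B=G_{AB}$ for all
$A,B$. By \eqref{stokes}, the derivative of the integral term in $F$ is
$-K_A/2$. So
\[
  2\,\rd_AF=v_A+\Bigl(\sum_BG_{AB}\,t_B-K_A\Bigr),
\]
and we must show that the bracket equals $v_A$. For $n=0$ this is the
definition \eqref{phi}. For $n\ge1$, Lemma~\ref{lem:S} gives
\[
  \zeta_\alpha\,dz_\alpha=\sum_Bt_B\,d\Omega_B-dK .
\]
Multiply by $z_\alpha^n/(2\pi i)$ and integrate over $\Gamma_\alpha$. The
left side gives $v_A$. By Lemma~\ref{lem:var}, $d\Omega_B$ gives
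$\rd_Bv_A=G_{AB}$. Finally $dK$ gives $K_A$, because
$K(p_\alpha(u))=-\sum_{n\ge0}u^{-n}K_{\alpha n}/[n]$ for large $u$ by
\eqref{faber}.
\end{proof}

\section{Inversion of the period map}

In \cite{TTT} the relation $\rd_At_B=\delta_{AB}$ is read as saying that
the $t_A$ are local coordinates on $\calZ$. We prove a precise version in
the sense of \cite{KMZ}, where finitely many times vary at once.

\begin{proposition}\label{prop:inverse}
Let $\bsz^*\in\calZ$ have periods $t_A^*$, and let $s=(s_A)$ be small and
supported on a fixed finite set of indices. There is a holomorphic family
$\bsz(s)\in\calZ$ with $\bsz(0)=\bsz^*$, $t_A=t_A^*+s_A$ and
$\rd/\rd s_A=\rd_A$. If $\bsz^*\in\calZ_H$, then $\bsz(s)$ lies in
$\calZ_H$ and is the only point of $\calZ_H$ near $\bsz^*$ with these
times. If $M=1$, it is the only such point of $\calZ$, for any $\bsz^*$.
\end{proposition}

\begin{proof}
Enlarge the $D_\beta$ slightly, so that they overlap in thin annuli
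around the $C_a$. We use the Banach spaces of bounded holomorphic
functions on the enlarged domains and on the annuli. The splitting of
Remark~\ref{rem:split} is an isomorphism between these spaces.

Put $\psi_\beta=\zeta_\beta^*\circ p_\beta^*$ and
$\sigma_\beta(w)=\sum_m[m]s_{\beta m}w^{m-1}$, with $s_{00}=0$. Let
$k_0=1$ and $k_a=2$. We seek $\xi_\beta,\eta_\beta$ on the enlarged
$D_\beta$, with $\xi_0(\infty)=0$, such that
$z_\beta=z_\beta^*(p+\xi_\beta(p))$ satisfies
\begin{equation}\label{ift}
  \psi_\beta(z_\beta)+\sigma_\beta(z_\beta)
  +\eta_\beta\,z_\beta^{-k_\beta}-\zeta_\beta=0
\end{equation}
on the annuli, where $\zeta_\beta$ is given by \eqref{string}. Nearness
to $\bsz^*$ is measured by the norm of $\xi$.

The left side of \eqref{ift} is holomorphic in $(\xi,\eta,s)$ and
vanishes at the origin. Its linearization there in $(\xi,\eta)$,
multiplied by $dz_\beta$, is $\lambda_\beta-\rho$, where
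$\lambda_\beta=\eta_\beta z_\beta^{-k_\beta}dz_\beta$. The functions
$\lambda_\beta/dp$ are arbitrary in our spaces, except that
$\lambda_0/dp$ vanishes at $\infty$. So prescribed values of
$\lambda_0-\rho$ and $\lambda_a-\rho$ determine $\lambda$ by one
splitting, and then $\xi$ by a second splitting. The implicit function
theorem gives a unique small solution, holomorphic in $s$.

Inserting \eqref{ift} into \eqref{periods} gives $t_A=t_A^*+s_A$. For the
vector $\rd=\rd/\rd s_A$, \eqref{ift} gives
\[
  \rho=\frac{\rd\sigma_\beta}{\rd s_A}(z_\beta)\,dz_\beta
  +z_\beta^{-k_\beta}(\rd\eta_\beta\,dz_\beta-\rd z_\beta\,d\eta_\beta).
\]
Thus $\rho-d\Omega_A$ extends to the sphere with at most a simple pole at
$\infty$. It therefore vanishes, and $\rd=\rd_A$.

If $\bsz^*\in\calZ_H$, then \eqref{ift} extends $\zeta_\beta$ to
$D_\beta\setminus\{q_\beta\}$, so $\bsz(s)\in\calZ_H$. Conversely, take a
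nearby point with times $t^*+s$, and define $\eta_\beta$ on the annuli by
\eqref{ift}. If this point and $\bsz^*$ lie in $\calZ_H$, then
\eqref{orlov} shows that $\eta_\beta$ extends holomorphically to
$D_\beta$. The same holds at any point if $M=1$: the Cauchy transform of
$\zeta_\beta-\psi_\beta-\sigma_\beta$ over the Jordan curve
$z_\beta(\Gamma_\beta)$ vanishes near $0$, hence in its whole interior,
and the value of $t_{10}$ gives the extra order of vanishing at $q_1$. In
both cases $\eta$ is small by the maximum principle, so the point is
$\bsz(s)$.
\end{proof}

\begin{remark}
The restrictions to $\calZ_H$ here and in Sections 5 and 6 cannot simply
be dropped. Let $M=2$ and $H_a=z_0z_a$, let $C_1,C_2$ be the unit circles
about $0$ and $3$, and take
\[
  z_0=p,\qquad z_1=\frac1p,\qquad z_2=\frac{1}{p-3}+c,\qquad |c|<1 .
\]
The vector $\rd/\rd c$ has $\rho=0$ on $C_1$ and $\rho=dp$ on $C_2$.
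Since $1/z_0$ and $1/z_2$ are holomorphic in $D_2$, Lemma~\ref{lem:var}
shows that every $t_A$ is independent of $c$. So the $t_A$ are not local
coordinates on $\calZ$. Moreover, at $c=0$ we have $mt_{0m}=3^{-m}$ and
$b_{2,0,0,m}=3^m/m$. The series for $\phi_2$ then contains
$\sum_m1/m$ and diverges.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Krichever94}
I.~M.~Krichever,
The $\tau$-function of the universal Whitham hierarchy, matrix models and
topological field theories,
Comm. Pure Appl. Math. \textbf{47} (1994), 437--475; hep-th/9205110.

\bibitem{KMZ}
I.~Krichever, A.~Marshakov and A.~Zabrodin,
Integrable structure of the Dirichlet boundary problem in
multiply-connected domains,
Comm. Math. Phys. \textbf{259} (2005), 1--44; hep-th/0309010.

\bibitem{MWZ}
A.~Marshakov, P.~Wiegmann and A.~Zabrodin,
Integrable structure of the Dirichlet boundary problem in two dimensions,
Comm. Math. Phys. \textbf{227} (2002), 131--153; hep-th/0109048.

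\bibitem{MAMM06}
L.~Mart\'{\i}nez Alonso, E.~Medina and M.~Ma\~nas,
String equations in Whitham hierarchies: $\tau$-functions and Virasoro
constraints,
J. Math. Phys. \textbf{47} (2006), 083512; nlin/0510001.

\bibitem{TT95}
K.~Takasaki and T.~Takebe,
Integrable hierarchies and dispersionless limit,
Rev. Math. Phys. \textbf{7} (1995), 743--808.

\bibitem{TTT}
K.~Takasaki, T.~Takebe and L.~P.~Teo,
Non-degenerate solutions of the universal Whitham hierarchy,
J. Phys. A \textbf{43} (2010), 325205; arXiv:1003.5767.

\bibitem{Teo10}
L.~P.~Teo,
Conformal mappings and dispersionless Toda hierarchy II: general string
equations,
Comm. Math. Phys. \textbf{297} (2010), 447--474; arXiv:0906.3565.

\bibitem{WZ00}
P.~B.~Wiegmann and A.~Zabrodin,
Conformal maps and integrable hierarchies,
Comm. Math. Phys. \textbf{213} (2000), 523--538; hep-th/9909147.

\bibitem{Zabrodin01}
A.~Zabrodin,
Dispersionless limit of Hirota equations in some problems of complex
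analysis,
Theoret. and Math. Phys. \textbf{129} (2001), 1511--1525.

\end{thebibliography}

\end{document}
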